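\documentclass[12pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kp}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ul}{\underline{u}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Neumann problem for general curvature flows]
{A sharp boundary curvature condition for general curvature flows with Neumann data and forcing term}
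\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study general curvature flows of convex graphs with a forcing term and a Neumann boundary condition. Xiao's convergence theorem for these flows requires the curvature function to be unbounded in each variable, which rules out curvature quotients. We replace this requirement by a boundary inequality of Serrin type, which is automatic in the unbounded case, and prove long time existence and exponential convergence. The inequality is pointwise sharp. Consequently, the flow converges for all data if and only if the curvature function is unbounded. We also show that Xiao's theorem does not extend from the positive cone to general cones.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a smooth bounded domain which is strictly convex, in the sense that the second fundamental form $\II$ of $\partial\Omega$ is positive definite. We consider convex graphs over $\Omega$ that move by
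\be\label{flow}
\left\{\begin{aligned}
\dot u&=w\,\big(f(\kp[u])-\Phi(x,u)\big)&&\text{in }\Omega\times[0,T),\\
u_\nu&=\vp(x,u)&&\text{on }\partial\Omega\times[0,T),\\
u|_{t=0}&=u_0&&\text{in }\Omega.
\end{aligned}\right.
\ee
Here $w=\sqrt{1+|Du|^2}$, $\kp[u]$ is the vector of principal curvatures of the graph, and $\nu$ is the outer unit normal of $\partial\Omega$. The stationary problem is
\be\label{stat}
f(\kp[u])=\Phi(x,u)\ \text{ in }\Omega,\qquad u_\nu=\vp(x,u)\ \text{ on }\partial\Omega.
\ee

The symmetric function $f$ is smooth in the cone $\Gamma=\Gamma_n^+=\{\lambda:\text{all }\lambda_i>0\}$ and continuous on its closure. We always assume
\be\label{f}
\begin{gathered}
f_i=\partial f/\partial\lambda_i>0\ \text{ and }\ f>0\ \text{ in }\Gamma,\qquad f=0\ \text{ on }\partial\Gamma,\\
f\text{ is concave and homogeneous of degree one},\qquad f(1,\dots,1)=1.
\end{gathered}
\ee
The functions $\Phi,\vp\in C^\infty(\bar\Omega\times\R)$ and the convex function $u_0\in C^\infty(\bar\Omega)$ satisfy
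\be\label{data}
\begin{gathered}
\Phi>0,\qquad\Phi_z\geq0,\qquad\vp_z\leq0,\\
f(\kp[u_0])\geq\Phi(x,u_0)\ \text{ in }\bar\Omega,\qquad (u_0)_\nu=\vp(x,u_0)\ \text{ on }\partial\Omega.
\end{gathered}
\ee
Xiao's theorem \cite[Theorem 1.1]{X} states that the flow exists for all time and converges to a solution of \eqref{stat} under two further hypotheses:
\be\label{robin}
\vp_z\leq c_\vp<0,
\ee
\be\label{unb}
f(\lambda_1,\dots,\lambda_{n-1},\lambda_n+R)\to\infty\quad\text{as }R\to\infty,\ \text{ for all }\lambda\in\Gamma.
\ee
As noted in \cite{X}, \eqref{unb} excludes the quotients $(H_n/H_l)^{1/(n-l)}$, $1\leq l<n$, of normalized elementary symmetric polynomials. Our aim is to find what replaces it.

For $\lambda'\in\Gamma_{n-1}^+$ set, as in \cite{T},
\[
f_\infty(\lambda')=\lim_{R\to\infty}f(\lambda',R).
\]
By monotonicity and homogeneity, either $f_\infty\equiv\infty$, which is \eqref{unb}, or $f_\infty$ is finite and continuous. For $x\in\partial\Omega$ and $p\in T_x\partial\Omega$, let $\kp^\partial(x,p)\in\Gamma^+_{n-1}$ be the eigenvalues of $\II_x$ with respect to the metric $I+p\otimes p$. Thus $\kp^\partial(x,0)$ is the vector of principal curvatures of $\partial\Omega$. Suppose that $\Omega$ has an interior ball of radius $R_0$ at each boundary point, and put
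\[
C_1=\Big(1+\frac{\diam\Omega}{R_0}\Big)\max_{\partial\Omega}\,(u_0)_\nu .
\]
Our condition is that, for all $x\in\partial\Omega$, $z\geq u_0(x)$ and $p\in T_x\partial\Omega$ with $|p|\leq C_1$,
\be\label{S}
f_\infty\big(\kp^\partial(x,p)\big)>\frac{\Phi(x,z)\,\vp(x,z)}{\sqrt{1+|p|^2+\vp(x,z)^2}} .
\ee
It holds trivially under \eqref{unb}.

\begin{theorem}\label{main}
Assume \eqref{f}, \eqref{data} and \eqref{S}. Then \eqref{flow} has a strictly convex solution $u\in C^{2,1}(\bar\Omega\times[0,\infty))\cap C^\infty(\bar\Omega\times(0,\infty))$. Moreover:
\begin{enumerate}
\item[(a)] If \eqref{robin} holds, then $u(\cdot,t)$ converges exponentially in every $C^k(\bar\Omega)$ to a strictly convex solution of \eqref{stat}.
\item[(b)] If $\Phi$ and $\vp$ do not depend on $z$, then there is $a\geq0$ such that $u(\cdot,t)-at$ converges exponentially in every $C^k(\bar\Omega)$. The limit is the profile of a solution that translates with speed $a$.
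\end{enumerate}
\end{theorem}

The next theorem shows that \eqref{S} is sharp at each point, for every $f$ and every $\Omega$.

\begin{theorem}\label{sharp}
Assume \eqref{f}. Let $x_0\in\partial\Omega$, $p\in T_{x_0}\partial\Omega$ and $\Phi_0,\vp_0>0$ satisfy
\be\label{notS}
f_\infty\big(\kp^\partial(x_0,p)\big)<\frac{\Phi_0\,\vp_0}{\sqrt{1+|p|^2+\vp_0^2}} .
\ee
Then there are $\Phi,\vp,u_0$ satisfying \eqref{data} and \eqref{robin}, with
\[
\Phi\leq\Phi_0\ \text{ on }\partial\Omega\times\R,\qquad \vp(x_0,z)\leq\vp_0\ \text{ for }z\geq u_0(x_0),
\]
such that the curvature of the flow \eqref{flow} blows up in finite time and \eqref{stat} has no convex solution in $C^2(\bar\Omega)$. One can arrange that \eqref{S} holds outside any given neighborhood of $x_0$.
\end{theorem}

If $f_\infty$ is finite, then \eqref{notS} holds for large $\Phi_0$. The two theorems therefore give the following characterization.

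\begin{corollary}
Fix $\Omega$ and a function $f$ satisfying \eqref{f}. The flow \eqref{flow} exists for all time and converges, for all data satisfying \eqref{data} and \eqref{robin}, if and only if $f$ satisfies \eqref{unb}.
\end{corollary}

\begin{remark}
Let $\kp_{\min}$ be the least principal curvature of $\partial\Omega$. For every $f$, condition \eqref{S} holds if $\Phi\leq\kp_{\min}/(1+C_1^2)$ on the boundary. For $f=(H_n/H_l)^{1/(n-l)}$, the quantity $f_\infty(\lambda')^{l-n}$ is a multiple of $H_{n-l}(1/\lambda')$. Expanding in principal minors gives
\[
f_\infty(\kp^\partial(x,p))\geq(1+|p|^2)^{-1/(n-l)}f_\infty(\kp^\partial(x,0)).
\]
So for $l\leq n-2$ it is enough that $\Phi\vp<f_\infty(\kp^\partial(x,0))$, a condition that does not involve $C_1$.
\end{remark}

One may also ask whether \eqref{unb} suffices when $\Gamma_n^+$ is replaced by a larger symmetric convex cone $\Gamma$. Convex functions are then replaced by admissible ones, meaning $\kp[u]\in\Gamma$. The answer is no.

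\begin{theorem}\label{cone}
Let $n\geq5$, $\sigma_1=\sum\lambda_i$, and
\[
\Gamma=\{\lambda:\sigma_1-\lambda_i>0\text{ for all }i\},\qquad f=\frac1{n-1}\prod_{i=1}^n(\sigma_1-\lambda_i)^{1/n},
\]
so that \eqref{f} and \eqref{unb} hold in $\Gamma$. There are a smooth strictly convex domain and data satisfying \eqref{data} and \eqref{robin}, with $\Phi$ constant and $u_0$ strictly convex, for which \eqref{flow} has no admissible classical solution for all time and \eqref{stat} has no admissible solution in $C^2(\bar\Omega)$.
\end{theorem}

We do not settle the case of equality in \eqref{S}, nor the case of general $f$ on the G\aa rding cones $\Gamma_k$, $1<k<n$.

The Neumann problem was solved for equations of Monge--Amp\`ere type by Lions, Trudinger and Urbas \cite{LTU}, and for $k$-Hessian equations by Ma and Qiu \cite{MQ}. Hessian quotient equations and their flows are treated in \cite{CZ,CMZ}; see also \cite{JT}. No inequality like \eqref{S} is needed there, so Theorem \ref{sharp} is a feature of curvature equations. Its counterparts for the Dirichlet problem are Serrin's condition \cite{Se} and the version for quotients in \cite{ILT}. Gauss curvature flows with Neumann data were studied in \cite{SS,SSw}, and oblique problems for curvature equations in two dimensions in \cite{U1}. Recently Qiu \cite{Q} solved the scalar curvature equation in three dimensions with $u_\nu=-au$, under a volume condition. The example in Theorem \ref{cone} has a singularity of Pogorelov type. Such singularities are known to obstruct oblique problems for the Monge--Amp\`ere equation \cite{U2}; in our example the boundary derivative is the normal one.

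The main difficulty in Theorem \ref{main} is the $C^2$ estimate. As Qiu observes in \cite{Q}, the reduction of \cite{LTU} to the double normal derivative does not apply directly to curvature equations. In \cite[Section 4.2]{X} the test function of \cite{LTU} is taken to have its maximum on the boundary, on the basis of an estimate $\max\kp\leq C(1+\max_{\partial}\kp)$. That estimate does not by itself locate the maximum. We therefore use none of the second derivative estimates of \cite{X}, and our proof covers the case \eqref{unb} as well. It works with the distance from the graph to its tangent planes, as a function of two points. Doubling the variables to obtain H\"older estimates goes back to Ishii and Lions \cite{IL}, and comparing two tangent planes by an isometry is familiar from non-collapsing estimates \cite{ALM}. Our boundary correction is a two-point form of the one in \cite{LTU}.

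Sections \ref{se} and \ref{ge} contain the speed, height and gradient estimates, which follow \cite{X,LTU}. In Section \ref{ce} we bound the second derivatives, and in Section \ref{cvg} we prove Theorem \ref{main}. Theorems \ref{sharp} and \ref{cone} are proved in Section \ref{ex}.

\section{Speed estimate}\label{se}

By \eqref{f} and \eqref{data}, $D^2u_0>0$ on $\bar\Omega$. Linear theory and the implicit function theorem give a strictly convex solution on a maximal interval $[0,T^*)$. It is of class $C^{2+\alpha,1+\alpha/2}$ up to $t=0$ and smooth for $t>0$.

For $p\in\R^n$ and a matrix $r>0$, let $H(p,r)=f(\lambda)$, where $\lambda$ is the vector of eigenvalues of $r$ with respect to $g=I+pp^\top$. The equation reads
\[
\dot u=H(Du,D^2u)-w\Phi(x,u).
\]
Let $\eta_i$ be $g$-orthonormal vectors with $r\eta_i=\lambda_ig\eta_i$, and let $G=(G^{ij})=\partial H/\partial r$. Then
\be\label{G}
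G=\sum f_i\,\eta_i\eta_i^\top,\qquad Gr=\sum f_i\lambda_i\,\eta_i\eta_i^\top g,\qquad
H_p=-2\sum f_i\lambda_i(p\cdot\eta_i)\eta_i=-\frac{2Grp}{w^2}.
\ee
Concavity and homogeneity give
\be\label{conc}
\tr(Gr)=H(p,r),\qquad \tr(G\tilde r)\geq H(p,\tilde r)\quad\text{for all }\tilde r>0 .
\ee
For a unit vector $\nu$, let $\lambda'$ be the eigenvalues of $r|_{\nu^\perp}$ with respect to $g|_{\nu^\perp}$. As $R\to\infty$, one eigenvalue of $r+R\nu\nu^\top$ tends to infinity and the others tend to $\lambda'$. Hence
\be\label{lim}
H(p,r)\leq\lim_{R\to\infty}H(p,r+R\nu\nu^\top)=f_\infty(\lambda').
\ee

Along the solution we write $p=Du$, $r=D^2u$ and
\[
L=G^{ij}\partial_{ij}+\beta\cdot D-\partial_t,\qquad \beta=H_p-\Phi\,p/w .
\]
Differentiating \eqref{flow}, we obtain
\be\label{Lu}
Lu_k=w(\Phi_{x_k}+\Phi_zu_k),\qquad L\dot u=w\Phi_z\dot u,\qquad \dot u_\nu=\vp_z\dot u\ \text{ on }\partial\Omega.
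\ee

\begin{lemma}\label{speed}
We have $0\leq\dot u\leq\max\dot u(\cdot,0)$. In particular $u\geq u_0$ and $f(\kp[u])\geq\Phi(x,u)$.
\end{lemma}

\begin{proof}
We have $\dot u(\cdot,0)\geq0$, $\Phi_z\geq0$ and $\vp_z\leq0$. Apply the maximum principle and the Hopf lemma to the problem for $\dot u$ in \eqref{Lu}.
\end{proof}

\section{$C^0$ and $C^1$ estimates}\label{ge}

\begin{lemma}\label{grad}
If $v\in C^2(\bar\Omega)$ is convex and $v_\nu\leq m$ on $\partial\Omega$, then $|Dv|\leq m(1+\diam\Omega/R_0)$.
\end{lemma}

\begin{proof}
The maximum of $v$ is attained at a boundary point, where $Dv=v_\nu\nu$ and $0\leq v_\nu\leq m$. By convexity, $\osc v\leq m\diam\Omega$. The maximum of $|Dv|$ is also attained at some $x\in\partial\Omega$. Comparing $v$ with its tangent plane at $x$ on the interior ball at $x$ gives
\[
\max v\geq v(x)-R_0v_\nu(x)+R_0|Dv(x)| . \qedhere
\]
\end{proof}

Since $u_\nu=\vp(x,u)\leq\vp(x,u_0)=(u_0)_\nu$, we conclude that
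\be\label{C1}
|Du|\leq C_1 .
\ee

\begin{lemma}\label{height}
If $T^*<\infty$, or if \eqref{robin} holds, then $u$ is bounded on $\bar\Omega\times[0,T^*)$.
\end{lemma}

\begin{proof}
The lower bound and the case $T^*<\infty$ follow from Lemma \ref{speed}. At a boundary maximum of $u(\cdot,t)$ we have $\vp(x,u)\geq0$. Under \eqref{robin} this bounds $u$ from above.
\end{proof}

\section{$C^2$ estimates}\label{ce}

In this section we prove the following.

\begin{theorem}\label{C2}
Assume \eqref{f}, \eqref{data} and \eqref{S}. Suppose that $u$ is bounded, or that $\Phi$ and $\vp$ do not depend on $z$. Then $D^2u$ is bounded on $\bar\Omega\times[0,T^*)$.
\end{theorem}

Under these assumptions $\Phi$, $1/\Phi$, $\vp$ and their derivatives are bounded on the range of the solution. The positive constants $c,C$ below, and those implied by $O(\cdot)$, are uniform on $[0,T^*)$. For a vector $v$ and a matrix $S$ put
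\[
|v|_G^2=v^\top Gv,\qquad\|S\|^2=\tr(SGS^\top),\qquad \cT=\tr G,\qquad\cK=\tr(rGr).
\]
Then $|v|_G\leq\sqrt\cT\,|v|$ and $|rv|_G\leq\sqrt\cK\,|v|$. By Lemma \ref{speed} and \eqref{C1}, $c\leq H\leq C$. The numbers $f_i\lambda_i$ are positive and their sum is $H$. So \eqref{G} and \eqref{conc} give
\be\label{bdd}
|Gr|+|\beta|\leq C,\qquad \cT\geq c .
\ee
Together with \eqref{Lu} and $Lu=O(1)$, this shows that
\be\label{aff}
|L\,\theta(x,u,Du)|\leq C\cT
\ee
whenever $\theta$ is affine in $Du$ and its coefficients are bounded in $C^2$.

Fix $q\in C^\infty(\bar\Omega)$ with $q=0$ and $Dq=\nu$ on $\partial\Omega$, and with $D^2q\geq k_0I$ in $\bar\Omega$ for some $k_0>0$. Then $q<0$ in $\Omega$, and
\be\label{Lq}
Lq\geq k_0\cT-C .
\ee

\subsection{Normal derivatives at the boundary}

As in \cite{LTU,MQ,X}, we consider
\[
P=Dq\cdot Du-\vp(x,u).
\]
It vanishes on $\partial\Omega$, and
\be\label{DP}
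DP=r\,Dq-b,\qquad\text{where}\quad b=\vp_x+\vp_zDu-D^2q\,Du .
\ee
The next lemma is the only place where \eqref{S} is used.

\begin{lemma}\label{normal}
There is a constant $A$ such that $P\geq Aq$ on $\bar\Omega\times[0,T^*)$. On $\partial\Omega$ we have $|P_\nu|+|r\nu|\leq C$.
\end{lemma}

\begin{proof}
Suppose that the first assertion fails. Then for a sequence $A\to\infty$ the function $P-Aq$ has a negative minimum on some $\bar\Omega\times[0,T]$, $T<T^*$. For large $A$ it is attained at a point with $x\in\Omega$ and $t>0$. At this point
\[
P<Aq<0,\qquad r\,Dq-b=A\,Dq,\qquad A\,Lq\leq LP\leq C\cT .
\]
The first relation gives $|q|\leq C/A$. The second and \eqref{bdd} give $G\,Dq=O(1/A)$. The third and \eqref{Lq} give $\cT\leq C$, and then $Lq\leq C/A$.

After passing to a subsequence, $x\to x_0\in\partial\Omega$, $u\to z\geq u_0(x_0)$ and $Du\to p_0+\sigma\nu$. (If $\Phi,\vp$ do not depend on $z$, the value of $u$ plays no role.) Here $p_0$ is tangential, $|p_0|\leq C_1$, and $\sigma\leq\vp(x_0,z)$ because $P<0$. We may also assume that $f_i\to\theta_i\geq0$.

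We claim that $H_p\cdot Dq\to0$. Let $J=\{i:\theta_i>0\}$. For $i\in J$ the eigenvalue $\lambda_i$ stays bounded, and $\eta_i\cdot Dq\to0$ because $|Dq|_G\to0$. For $i\notin J$ we argue as follows. The inequality $f(\tilde\lambda)\leq\sum f_i\tilde\lambda_i$ passes to the limit, so $f(\tilde\lambda)\leq\sum\theta_i\tilde\lambda_i$ for all $\tilde\lambda\in\Gamma_n^+$. Taking $\tilde\lambda=\lambda$ gives
\[
\sum_if_i\lambda_i=f(\lambda)\leq\sum_{i\in J}\theta_i\lambda_i=\sum_{i\in J}f_i\lambda_i+o(1).
\]
Hence $f_i\lambda_i\to0$ for $i\notin J$. The claim now follows from \eqref{G}.

By the claim, $|Dq|_G\to0$ and \eqref{conc}, for each fixed $R>0$ we have
\[
\frac CA\geq Lq\geq H\big(Du,D^2q+R\,Dq\,Dq^\top\big)-\frac{\Phi\,Du\cdot Dq}{w}-o(1).
\]
Let $A\to\infty$ and then $R\to\infty$. Since $D^2q=\II$ on $T_{x_0}\partial\Omega$, \eqref{lim} yields
\[
f_\infty(\kp^\partial(x_0,p_0))\leq\frac{\Phi(x_0,z)\,\sigma}{\sqrt{1+|p_0|^2+\sigma^2}} .
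\]
The right side increases with $\sigma$, and $\sigma\leq\vp(x_0,z)$. This contradicts \eqref{S}.

On $\partial\Omega$ we now have $P_\nu\leq A$. Convexity gives $P_\nu=u_{\nu\nu}-b\cdot\nu\geq-C$. Finally, $r\nu=P_\nu\nu+b$.
\end{proof}

\subsection{A two-point function}

For $x,y\in\bar\Omega$ let $Z=y-x$, and define, at each time,
\[
B=u(y)-u(x)-Du(x)\cdot Z\geq0,\qquad Q=\big(Dq(x)\cdot Z\big)\big(b(x)\cdot Z\big),\qquad E=B-Q .
\]
Since $Q=O(|Z|^2)$, Theorem \ref{C2} will follow from a bound $E\leq C|Z|^2$. The term $Q$ is there to make the next lemma true. In this lemma $E$ is regarded as a function of $(x,y)$.

\begin{lemma}\label{bdry}
\emph{(i)} If $x\in\partial\Omega$ and $\nu=\nu(x)$, then $-Z\cdot\nu\geq\frac{k_0}2|Z|^2$ and $\nu\cdot D_xE\leq C|Z\cdot\nu|$.

\emph{(ii)} If $y\in\partial\Omega$ and $\nu=\nu(y)$, then $Z\cdot\nu\geq|q(x)|+\frac{k_0}2|Z|^2$ and $\nu\cdot D_yE\leq C\,Z\cdot\nu$.
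\end{lemma}

\begin{proof}
The bounds for $Z\cdot\nu$ follow from $D^2q\geq k_0I$. In case (i), \eqref{DP} and $DP=P_\nu\nu$ give
\[
\nu\cdot D_xE=(Z\cdot\nu)\big(b\cdot\nu-P_\nu-Z\cdot\partial_\nu b\big)-D^2q(\nu,Z)\,(b\cdot Z).
\]
Both $P_\nu$ and $\partial_\nu b$ are bounded by Lemma \ref{normal}, and the last term is $O(|Z|^2)$.

In case (ii) we have $\nu=Dq(y)$, and
\begin{align*}
Du(y)\cdot\nu&=\vp(y,u(y))=\vp(x,u(x))+(\vp_x+\vp_zDu)\cdot Z+\vp_zB+O(|Z|^2),\\
Du(x)\cdot\nu&=\vp(x,u(x))+P(x)+D^2q(Du,Z)+O(|Z|^2),\\
\nu\cdot D_yQ&=b\cdot Z+O(Z\cdot\nu+|Z|^2).
\end{align*}
Thus $\nu\cdot D_yE=\vp_zB-P(x)+O(Z\cdot\nu)$. Here $\vp_zB\leq0$ and $-P(x)\leq A|q(x)|\leq A\,Z\cdot\nu$.
\end{proof}

For interior computations we use the variables $(x,Z,t)$. Given a constant matrix $S$, set
\[
L_S\Psi=G^{ij}\,\partial_{\tau_i}\partial_{\tau_j}\Psi(x+\tau,Z+S\tau,t)\big|_{\tau=0}+\beta\cdot D_x\Psi-\partial_t\Psi .
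\]
The coefficients are evaluated at $(x,t)$, and $D_x$ is now taken with $Z$ fixed. At an interior maximum of $\Psi$ with $0<t\leq T$, we have $L_S\Psi\leq0$ for every $S$.

\begin{lemma}\label{int}
Let $x,y\in\Omega$, $\delta=Du(y)-Du(x)$ and $\mathcal R=(\cT+\cK)|Z|^2+\|S\|^2$. For every $S$,
\be\label{any}
L_SE\geq-2\tr(GrS)-C-C\mathcal R .
\ee
Moreover, there is a vector $a$ with $|a|\leq C$ such that, for $S=a\delta^\top$,
\be\label{iso}
L_SE\geq c|\delta|^2-C|\delta|\,|\delta|_G\sqrt\cK-C\mathcal R .
\ee
\end{lemma}

\begin{proof}
The function $Q$ is a quadratic form in $Z$ whose coefficients are affine in $Du$. By \eqref{aff} and the Cauchy--Schwarz inequality, $|L_SQ|\leq C\mathcal R$.

Let primes denote values at $y$. The equation at $x$ and at $y$, together with \eqref{Lu} and $\tr(Gr)=H$, gives
\be\label{LB}
L_SB=\Big[\tr\big(G(I+S)^\top r'(I+S)\big)-H'\Big]+\Big[H_p\cdot\delta-2\tr(GrS)\Big]+\mathcal F,
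\ee
where
\[
\mathcal F=\Phi\Big(w'-w-\frac{p\cdot\delta}w\Big)+w\Big(\Phi'-\Phi-(\Phi_x+\Phi_zp)\cdot Z\Big)+(w'-w)(\Phi'-\Phi).
\]
The first term of $\mathcal F$ is at least $c|\delta|^2$. The second equals $w\Phi_zB+O(|Z|^2)$, and $\Phi_zB\geq0$. The third is $O(|\delta||Z|)$. Hence
\[
\mathcal F\geq c|\delta|^2-C|Z|^2 .
\]
Since $r'>0$ and $H'$, $H_p$, $\delta$ are bounded, \eqref{any} follows.

Let $\n,\n'$ be the upward unit normals of the graph over $x$ and $y$. The reflection of $\R^{n+1}$ along $\n+\n'$ maps the first tangent plane onto the second. On horizontal components it acts as $I+a\delta^\top$, with
\[
a=-\frac{p/w+p'/w'}{w'\,(1+\n\cdot\n')}=-\frac p{w^2}+O(|\delta|).
\]
So for $S=a\delta^\top$ we have $(I+S)^\top g'(I+S)=g$, and therefore $H(p,(I+S)^\top r'(I+S))=H'$. By \eqref{conc} the first bracket in \eqref{LB} is nonnegative. By \eqref{G} the second bracket equals $-2\delta^\top Gr(a+p/w^2)$, which is at least $-C|\delta|_G\sqrt\cK\,|\delta|$. This proves \eqref{iso}.
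\end{proof}

We will meet the following situation twice. Let $0<\gamma<1$ and $K>0$. Let $\rho(x,t)$ be smooth, and suppose that
\[
E-K\rho\,|Z|^{1+\gamma}
\]
has a local maximum on $\{t\leq T\}$, equal to zero, at a point with $x,y\in\Omega$, $Z\neq0$, $t>0$ and $\frac12\leq\rho\leq2$. At this point put
\[
s=|Z|,\quad e=\frac Zs,\quad \mu=(1+\gamma)K\rho\,s^{\gamma-1},\quad \zeta=\frac{D\rho}{(1+\gamma)\rho},\quad\Xi=-\frac{L\rho}{(1+\gamma)\rho}.
\]
Then $\mu s^2=(1+\gamma)E$, and for every $S$,
\be\label{second}
L_SE\leq-\mu s^2\,\Xi+2(1+\gamma)\mu\,Z^\top SG\zeta+\mu\big(\|S\|^2-(1-\gamma)|S^\top e|_G^2\big).
\ee

\begin{lemma}\label{contact}
In this situation the vector $v=\delta/s$ satisfies
\be\label{v}
v=r\big(e+O(s)\big)+O(s)+\mu s\,\zeta .
\ee
If $\mu\geq C$, then
\be\label{key}
c\mu+\Xi\leq C\Big(|v|_G\sqrt\cK+|v|_G^2+|v^\top G\zeta|+\frac{\cT+\cK}\mu\Big).
\ee
The constants do not depend on $\gamma$, $K$ or $\rho$.
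\end{lemma}

\begin{proof}
The derivative in $x$ vanishes, so $\delta=rZ+D_xQ+\mu s^2\zeta$. Since $D_xQ=r\,O(s^2)+O(s^2)$, this is \eqref{v}. The derivative in $Z$ vanishes, so $\delta=\mu Z+O(s)$. Hence $\frac12\mu s\leq|\delta|\leq2\mu s$ for large $\mu$. Now take $S=a\delta^\top$, for which $\|S\|\leq Cs|v|_G$. Combine \eqref{iso} with \eqref{second} and divide by $\mu s^2$.
\end{proof}

\subsection{A $C^{1,\alpha}$ estimate}

\begin{lemma}\label{holder}
There is $\alpha\in(0,1)$ such that $E\leq C|Z|^{1+\alpha}$.
\end{lemma}

\begin{proof}
Take $\gamma=\alpha$ and $\rho=1-\alpha q(x)$. Here $\alpha\leq k_0/16$ is small enough that $\rho\leq2$, and will be fixed below. The constants $c,C$ in this proof do not depend on $\alpha$. For $T<T^*$ let
\[
K=\max\big\{E/(\rho|Z|^{1+\alpha}):\ x,y\in\bar\Omega,\ 0\leq t\leq T\big\}.
\]
The quotient extends continuously by zero to $Z=0$, because $D^2u$ is bounded on $[0,T]$. Suppose that $K\to\infty$ as $T\to T^*$, and consider a maximum point. Since $E\leq Cs$, we have
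\[
s\to0,\qquad\mu\to\infty,\qquad\mu s\leq C .
\]
Also $t>0$, since $E\leq Cs^2$ at $t=0$.

Let $\Psi=E-K\rho|Z|^{1+\alpha}$. If $x\in\partial\Omega$, Lemma \ref{bdry}(i) gives, with $y$ fixed,
\be\label{bx}
\nu\cdot D_x\Psi\leq(C-\mu)|Z\cdot\nu|+\tfrac{k_0}{16}Ks^{1+\gamma}\leq-\tfrac{k_0}4\mu s^2+\tfrac{k_0}8\mu s^2<0 .
\ee
If $y\in\partial\Omega$, Lemma \ref{bdry}(ii) gives
\be\label{by}
\nu\cdot D_y\Psi\leq(C-\mu)Z\cdot\nu<0 .
\ee
Neither can happen at a maximum, so $x,y\in\Omega$.

We have $\Xi\geq c\alpha\cT-C$ by \eqref{Lq}, and $|\zeta|\leq C\alpha$. The middle term in \eqref{second} is at most $C\alpha\mu s\|S\|\sqrt\cT$. We combine \eqref{second} with \eqref{any} and use Young's inequality. Once $\alpha\mu$ is large, the terms containing $\cT$ are absorbed by $-c\alpha\mu s^2\cT$. What remains is
\be\label{free}
-2\tr(GrS)-\mu\big(\|S\|^2-(1-\alpha)|S^\top e|_G^2\big)\leq C+Cs^2\cK+C\alpha\mu\|S\|^2
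\ee
for every $S$.

First take $S=-r/\mu$. Then \eqref{free} gives $\cK/\mu\leq C+C(\mu s^2+\alpha)\cK/\mu$. As $\mu s^2\to0$, for small $\alpha$ we obtain
\[
\cK\leq C\mu .
\]
Next take $S=-\theta\mu^{-1}e\,(re)^\top$ with $\theta>0$. Then $\|S\|=|S^\top e|_G=\theta|re|_G/\mu$, and \eqref{free} gives $(2\theta-C\alpha\theta^2)|re|_G^2\leq C\mu$. With $\theta=1/(C\alpha)$ this becomes
\[
|re|_G^2\leq C\alpha\mu .
\]
Put $X=\mu+\alpha\cT$. These two bounds and \eqref{v} show that $|v|_G+|\zeta|_G\leq C\sqrt{\alpha X}$ as soon as $s\leq\alpha$. So \eqref{key} yields
\[
cX\leq C\sqrt\alpha\,X+\frac{CX}{\alpha\mu}+C .
\]
Fix $\alpha$ with $C\sqrt\alpha\leq c/2$. Since $X\geq\mu\to\infty$, we reach a contradiction.
\end{proof}

\subsection{The global $C^2$ estimate}

For $\gamma$ near $1$, the right side of \eqref{key} contains a multiple of $\cK$ that is no longer small. We absorb it with a weight built from a second copy of $E$. Lemma \ref{holder} makes that weight small.

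\begin{proof}[Proof of Theorem \ref{C2}]
For a third point $y^*\in\bar\Omega$, with $Z^*=y^*-x$, set
\[
\psi=\frac{E(x,Z^*,t)}{\ell}-\frac{|Z^*|^2}{2\ell^2},\qquad \rho=1-\ve q(x)-\Lambda\psi .
\]
Here $\ve\in(0,k_0/16]$ is fixed with $\ve|q|\leq1$. We will choose first $\Lambda$ large and then $\ell$ small. The constants $c,C$ do not depend on $\Lambda$ and $\ell$, while $C_\ell$ may depend on both. By Lemma \ref{holder} there is $\omega=\omega(\ell)$, with $\omega\to0$ as $\ell\to0$, such that
\be\label{omega}
\psi\leq\omega\ \text{ everywhere},\qquad |Z^*|\leq\omega\ell\ \text{ where }\psi\geq0 .
\ee
We require $\omega\leq1$ and $\Lambda\omega\leq\frac12$, so that $\rho\geq\frac12$.

For $T<T^*$ and $\gamma\in(0,1)$ let
\[
K=\max\big\{E(x,Z,t)/(\rho|Z|^{1+\gamma}):\ x,y,y^*\in\bar\Omega,\ 0\leq t\leq T\big\}.
\]
It suffices to bound $K$ independently of $T$ and $\gamma$. Indeed, taking $y^*=x$ and letting $\gamma\to1$ then gives $E\leq C|Z|^2$.

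Suppose that $K\to\infty$ along a sequence of pairs $(T,\gamma)$. At a maximum point $y^*$ maximizes $\psi$, so $\psi\geq0$ and $\rho\leq2$. Lemma \ref{holder} gives $Ks^\gamma\leq Cs^\alpha$. Hence $s\leq s^\gamma\to0$, and
\[
\mu\to\infty,\qquad\mu s\leq Cs^\alpha\to0 .
\]
As before, $t>0$.

Suppose that $x\in\partial\Omega$. With $y^*$ fixed, Lemma \ref{bdry}(i) gives $\nu\cdot D_x\psi\leq(C/\ell-1/\ell^2)|Z^*\cdot\nu|\leq0$ for small $\ell$. So \eqref{bx} holds again, which is impossible. Likewise \eqref{by} shows that $y\in\Omega$. If $y^*\in\partial\Omega$, Lemma \ref{bdry}(ii) gives $\nu\cdot D_{y^*}\psi<0$, which is also impossible. Thus all three points are interior.

Let $x_1,Z_1^*$ be the values of $x,Z^*$ at the maximum point, and let $S^*=-\ell r$, evaluated there. Substitute $Z^*=Z^*_1+S^*(x-x_1)$ in $\rho$. Then $\rho$ becomes a function of $(x,t)$, and Lemma \ref{contact} applies. Since $D_{Z^*}\psi=0$ at the point, $-L\rho=\ve Lq+\Lambda L_{S^*}\psi$. By \eqref{any} and \eqref{omega},
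\[
L_{S^*}\psi\geq2\cK-\frac C\ell-C\ell(\cT+\cK)-\cK .
\]
If $\ell$ is small in terms of $\Lambda$, this and \eqref{Lq} give
\be\label{Xi}
\Xi\geq\frac\Lambda8\cK+\frac{\ve k_0}8\cT-C_\ell .
\ee

Next, $D_x\psi=O(1/\ell)+r\,O(|Z^*|/\ell)$. Hence $\zeta=\zeta_1+r\zeta_2$, with $|\zeta_1|\leq C_\ell$ and $|\zeta_2|\leq C\Lambda\omega$. For small $\ell$ we have $|\zeta_2|\leq1$. Since $\mu s\to0$, \eqref{v} gives $v=r\hat e+o(1)$ with $|\hat e|\leq2$. Using $|Gr|\leq C$, we find
\[
|v|_G^2\leq8\cK+o(1)\cT,\qquad|v^\top G\zeta|\leq2\cK+C_\ell+o(1)\cT .
\]
So \eqref{key} and \eqref{Xi} give
\[
c\mu+\frac\Lambda8\cK+\frac{\ve k_0}8\cT\leq C_*\cK+C_\ell+o(1)\cT,
\]
where $C_*$ does not depend on $\Lambda$ or $\ell$. Choose $\Lambda=8C_*$, and then fix $\ell$ as required above. Then $\mu$ stays bounded, a contradiction.
\end{proof}

\section{Convergence to a stationary or translating solution}\label{cvg}

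\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $T^*<\infty$, or that we are in case (a) or (b). By Lemma \ref{height} and Theorem \ref{C2}, $D^2u$ is bounded. Since $H\geq c$ and $f=0$ on $\partial\Gamma_n^+$, we also have $D^2u\geq cI$. So the equation is uniformly parabolic along the solution, and it is concave in $D^2u$.

For such equations with a smooth oblique boundary condition, bounds on $Du$, $D^2u$ and $\dot u$ imply H\"older bounds on $D^2u$ and $\dot u$ up to the lateral boundary \cite[Chapter XIV]{L}. Schauder theory then bounds all derivatives of $u$, uniformly for $t$ away from zero. If $T^*$ were finite, $u$ would extend to $t=T^*$ as a smooth strictly convex solution and could be continued. Hence $T^*=\infty$.

(a) Choose $N$ such that $Le^{Nx_1}\geq e^{Nx_1}$, and let $h=1-\ve e^{Nx_1}$. For small $\ve>0$ we have $\frac12\leq h\leq1$ and, by \eqref{robin}, $h_\nu\geq\vp_zh$. For small $\lambda>0$ we have $L(e^{-\lambda t}h)\leq0$. Comparison in \eqref{Lu} gives $0\leq\dot u\leq Ce^{-\lambda t}$. So $u$ converges exponentially in $C^0$, and by interpolation in every $C^k$. The limit is strictly convex and solves \eqref{stat}.

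(b) Now $L\dot u=0$ and $\dot u_\nu=0$, so the intervals $[\min\dot u(\cdot,t),\max\dot u(\cdot,t)]$ are nested. We claim that there is $\theta<1$ with $\osc\dot u(\cdot,t+1)\leq\theta\osc\dot u(\cdot,t)$ for all $t\geq1$. If not, choose times $t_j$ at which the ratio tends to $1$, and normalize $\dot u(\cdot,t_j+\cdot)$ to have range $[0,1]$ at time $0$. A subsequence converges on $\bar\Omega\times(0,1]$ to a solution of a uniformly parabolic Neumann problem. The limit has values in $[0,1]$ and attains both $0$ and $1$ at time $1$. This contradicts the strong maximum principle and the Hopf lemma.

Hence $\dot u$ tends exponentially to a constant $a\geq0$, and we conclude as in (a).
\end{proof}

\section{Counterexamples}\label{ex}

In both examples we force the solution above a function $\ul$, and then show that no classical solution can lie above $\ul$.

\begin{lemma}\label{sweep}
Assume \eqref{robin}, and let $\ul\in C^1(\bar\Omega)$ satisfy $\ul_\nu\leq\vp(x,\ul)$ on $\partial\Omega$. Suppose there is $\delta>0$ with the following property: if $v\in C^2$ is admissible and $\ul-v$ has a positive maximum at $x\in\Omega$, then $f(\kp[v])\geq\Phi(x,v)+2\delta$ at $x$. Then an admissible solution of \eqref{flow} that exists for all time satisfies $u(\cdot,T)\geq\ul$ for some $T>0$. Every admissible solution $u\in C^2(\bar\Omega)$ of \eqref{stat} satisfies $u\geq\ul$.
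\end{lemma}

\begin{proof}
Choose $T>0$ with $\ul-\delta T\leq u_0$. Suppose that $\ul-\delta(T-t)-u$ has a positive maximum on $\bar\Omega\times[0,T]$. At that point $t>0$ and $u<\ul$. If $x\in\partial\Omega$, then $\ul_\nu\geq u_\nu=\vp(x,u)>\vp(x,\ul)$, contrary to the hypothesis. If $x\in\Omega$, then $\delta\geq\dot u\geq2\delta$, which is absurd. For the last assertion, regard a solution of \eqref{stat} as a flow.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Let $a=f_\infty(\kp^\partial(x_0,p))$ and $W(\sigma)=\sqrt{1+|p|^2+\sigma^2}$. Then \eqref{notS} says that $a<\Phi_0W'(\vp_0)$. So we can choose first a small $\ve>0$ and then $\tau>0$ such that
\be\label{tau}
\tau a>\Phi_0W(\vp_0-\ve),\qquad(\tau+\ve)a<\Phi_0W(\vp_0).
\ee
Let $q$ be as in Section \ref{ce} and $\nu_0=\nu(x_0)$. Let $\ul$ be a quadratic polynomial with
\[
D\ul(x_0)=p+(\vp_0-\ve)\nu_0,\qquad D^2\ul=\tau D^2q(x_0)+R\,\nu_0\nu_0^\top .
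\]
By \eqref{lim} and \eqref{tau}, $f(\kp[\ul])>\Phi_0$ at $x_0$ if $R$ is large. Choose $\Phi_*\in C^\infty(\bar\Omega)$ with
\[
0<\Phi_*<f(\kp[\ul]),\qquad\Phi_*\leq\Phi_0,\qquad\Phi_*(x_0)=\Phi_0 .
\]
For integers $j>1/\ve$ define
\begin{align*}
u_0&=\ul+\ve q-1,\\
\vp_j(x,z)&=Dq\cdot Du_0-(z-u_0)/j,\\
\Phi_j(x,z)&=\Phi_*(x)\,\chi_1(z-\ul)-j\,q(x)\,\chi_2(z-\ul).
\end{align*}
Here $\chi_1,\chi_2$ are smooth and nondecreasing. The function $\chi_2$ vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. The function $\chi_1$ is positive, equals $1$ on $[0,\infty)$, and satisfies $\Phi_0\chi_1(-1)\leq\min f(\kp[u_0])$.

These data satisfy \eqref{data}, \eqref{robin} and the two bounds in the theorem. The constant $C_1$ does not depend on $\Phi_*$. So \eqref{S} holds outside a given neighborhood of $x_0$ if $\Phi_*$ is small there. Lemma \ref{sweep} applies, because $\vp_j(x,\ul)=\ul_\nu+\ve-1/j$ on $\partial\Omega$ and $\Phi_j\leq\Phi_*$ for $z\leq\ul$.

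We claim that for large $j$ there is no convex $v_j\in C^2(\bar\Omega)$ with
\be\label{vj}
v_j\geq\ul,\qquad f(\kp[v_j])\geq\Phi_j(x,v_j),\qquad(v_j)_\nu=\vp_j(x,v_j).
\ee
Suppose that such $v_j$ exist for a sequence $j\to\infty$. Then $(v_j)_\nu\leq(u_0)_\nu$, so the $v_j$ are uniformly Lipschitz by Lemma \ref{grad}. Since $f(\kp)\leq\frac1n\sum\kp_i$, we also have
\[
j\int_\Omega|q|\,\chi_2(v_j-\ul)\leq\int_\Omega f(\kp[v_j])\leq\int_\Omega\Delta v_j\leq\int_{\partial\Omega}(u_0)_\nu .
\]
Hence $v_j\to\ul$ uniformly, and $(v_j-\ul)_\nu\to\ve$ uniformly on $\partial\Omega$.

Let $\ve_j=\|v_j-\ul\|_\infty^{1/2}+1/j$, and let $x_j$ maximize $\theta_j=v_j-\ul-\ve_j|x-x_0|^2$ over $\partial\Omega$. Then $x_j\to x_0$. At $x_j$ the tangential gradient of $\theta_j$ vanishes, and $D^2\theta_j\leq(\theta_j)_\nu\,\II$ on $T_{x_j}\partial\Omega$. Therefore
\[
Dv_j(x_j)\to p+\vp_0\nu_0,\qquad D^2v_j(x_j)\leq(\tau+\ve+o(1))\,\II\quad\text{on }T_{x_j}\partial\Omega .
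\]
By \eqref{lim}, $H(Dv_j,D^2v_j)\leq(\tau+\ve)a+o(1)$ at $x_j$. By \eqref{vj}, the same quantity is at least $\Phi_0W(\vp_0)-o(1)$. This contradicts \eqref{tau} and proves the claim.

Fix such a $j$. By Lemmas \ref{speed} and \ref{sweep}, \eqref{stat} has no convex $C^2$ solution and $T^*<\infty$. If $D^2u$ stayed bounded, the flow could be continued as in Section \ref{cvg}. Since $Du$ is bounded, the curvature blows up. \qed

\subsection{Proof of Theorem \ref{cone}}

We construct a subsolution with a $C^{1,1/2}$ singularity along a steep minimal submanifold of codimension two. Throughout, $\alpha=3/2$. The remaining notation is independent of Section \ref{ce}.

\smallskip
\emph{Step 1. The minimal submanifold.} Let
\[
M=\big\{\varrho\,(e^{i\theta_1},e^{i\theta_2},e^{i\theta_3}):\varrho>0\big\}\times\R^{n-5}\subset\R^{n+1},\qquad Y_0=(1,1,1,0).
\]
If $c_1+c_2+c_3=0$, the field $(c_1e^{i\theta_1},c_2e^{i\theta_2},c_3e^{i\theta_3},0)$ is normal to $M$ and parallel in the normal bundle. Its shape operator has eigenvalue $-c_j/\varrho$ in the direction $\partial_{\theta_j}$, and zero in the other directions. Choose two orthonormal such vectors $c,c'$ with $c_1'=\frac73c_1\neq0$, and call the resulting fields $\n,\m$. The shape operators $A_\n=-d\n$ and $A_\m=-d\m$ satisfy
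\be\label{M}
\tr A_\n=\tr A_\m=\tr(A_\n A_\m)=0,\qquad|A_\n|^2=|A_\m|^2=\varrho^{-2}.
\ee
In particular $M$ is minimal. With $\Delta$ the Laplacian of $M$, we have $\Delta\n=-\n/\varrho^2$ and $\Delta\m=-\m/\varrho^2$.

Take $Y_0$ as the origin. For small $\eta>0$, take as the vertical direction
\[
e_{n+1}=\sqrt{1-2\eta^2}\,\partial_{\theta_1}+\eta\,\n+\eta\,\m,\quad\text{evaluated at }Y_0 .
\]
Put $\sigma=\n\cdot e_{n+1}$ and $\mu=\m\cdot e_{n+1}$. At the origin,
\[
\sigma=\mu=\eta,\quad\Delta\sigma=\Delta\mu=-\eta,\quad d\mu=\tfrac73d\sigma,\quad X:=\frac{|d\sigma|^2}{\eta^2}=\frac{c_1^2(1-2\eta^2)}{\eta^2}.
\]
Near the origin, $M$ projects diffeomorphically onto a hypersurface $M'$ of $\R^n=e_{n+1}^\perp$, with unit normal $N=(\sigma\m-\mu\n)/\sqrt{\sigma^2+\mu^2}$. Let $d$ be the signed distance to $M'$ in the direction $N$. Choose coordinates $x=(y,x_n)$ such that $N(0)=e_n$ and $M'$ is given by $x_n=\frac12Ay\cdot y+O(|y|^3)$.

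Define on $M$ the functions
\[
\rho=\frac{(\sigma^2+\mu^2)^{\alpha/2}}{\sigma^{1+\alpha}},\qquad k=\exp\Big(-\frac\alpha2\big(|Ay|^2+2|y|^2\big)\Big),\qquad h=\frac k\rho .
\]
At the origin, with norms taken in the metric of $M$, we compute
\begin{gather*}
d\log\rho=\Big(\frac32\cdot\frac53-\frac52\Big)\frac{d\sigma}\eta=0,\qquad
\Delta\log\rho=-\frac32-\frac72X+\frac52(1+X)=1-X,\\
|dN|^2=1+\big|d\arctan(\mu/\sigma)\big|^2=1+\frac49X,\qquad\Delta\log k\geq-\alpha|dN|^2-2\alpha(n-1).
\end{gather*}
So $\nabla h=0$ and $\Delta h/h\geq X/3-3n$ at the origin. Fix $\eta$ so small that, near the origin,
\be\label{J}
J:=\Delta h-\frac\alpha{\alpha-1}\frac{|\nabla h|^2}h-\frac{(\alpha-1)h}{\varrho^2}>0 .
\ee

\smallskip
\emph{Step 2. The singular subsolution.} Write points near the origin as $Y+s\m(Y)+t\n(Y)$ with $Y\in M$. Regard $s$, $t$ and $h=h(Y)$ as functions on $\R^{n+1}$. The hypersurface $\{t=0\}$ is the graph of a smooth function $U$. The hypersurface $\{t=h|s|^\alpha\}$ is the graph of a $C^1$ function $\ul\geq U$, which equals $U$ on $M'$ and is smooth off $M'$. We claim that near the origin, off $M'$,
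\be\label{sub}
\kp[\ul]\in\Gamma,\qquad f(\kp[\ul])\geq2 .
\ee

The second fundamental form of the graph of $\ul$ is the restriction of $D^2\Theta/|D\Theta|$, where $\Theta=h|s|^\alpha-t$. Since the normal frame is parallel, $Ds=\m$ and $Dt=\n$. The Hessians $D^2s$ and $D^2t$ annihilate $\m$ and $\n$. On $T_YM$ they equal
\[
-A_\m(I-sA_\m-tA_\n)^{-1}\qquad\text{and}\qquad-A_\n(I-sA_\m-tA_\n)^{-1}.
\]
By \eqref{M} their traces on $\{\Theta=0\}$ are $-s/\varrho^2+O(s^2)$ and $-t/\varrho^2+O(s^2)$. Let $e_1,\dots,e_{n-1}$ be an orthonormal basis of $T_YM$. On $\{\Theta=0\}$, as $s\to0$, the entries $D^2\Theta(e_i,e_j)$ stay bounded, and
\be\label{entries}
\begin{aligned}
\textstyle\sum_iD^2\Theta(e_i,e_i)&=|s|^\alpha\big(\Delta h-(\alpha-1)h/\varrho^2+o(1)\big),\\
D^2\Theta(e_i,\m)&=\alpha|s|^{\alpha-2}s\,(\nabla_ih+o(1)),\\
D^2\Theta(\m,\m)&=\alpha(\alpha-1)|s|^{\alpha-2}(h+o(1)).
\end{aligned}
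\ee
Moreover $D^2\Theta(e_i,\n)=O(|s|^\alpha)$ and $D^2\Theta(\m,\n)=D^2\Theta(\n,\n)=0$.

The tangent plane of $\{\Theta=0\}$ has a basis $e_i+O(|s|^\alpha)\n$, $\m+O(|s|^{\alpha-1})\n$. Orthonormalize it in this order. The first $n-1$ vectors change by $O(|s|^{2\alpha})$ and stay orthogonal to $\m$. The last one is multiplied by $1+o(1)$ and changes by $O(|s|^{2\alpha-1})$. So \eqref{entries} remains valid in the new basis.

Consider a symmetric matrix whose upper left block is bounded, whose last diagonal entry $D$ tends to $+\infty$, and whose remaining entries in the last column form a bounded vector $\xi$. Its largest eigenvalue is $D+(1+o(1))|\xi|^2/D$, and its other eigenvalues are bounded. Since $|D\Theta|\to1$, it follows that the $n-1$ smallest principal curvatures are bounded and have sum $|s|^\alpha(J+o(1))$. The largest is comparable to $|s|^{\alpha-2}$. By \eqref{J}, $\kp[\ul]\in\Gamma$, and $f(\kp[\ul])^n$ is comparable to
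\[
|s|^{\alpha+(n-1)(\alpha-2)}=|s|^{(4-n)/2}\to\infty .
\]
This proves \eqref{sub}.

We also need the behavior of $\zeta=\ul-U$. At the point $(x,U(x)+\zeta)$ we can write
\[
t=\zeta\,a_1(x,\zeta),\qquad s=d(x)\,a_2(x)+\zeta\,a_3(x,\zeta),
\]
with smooth $a_i$. On $M$ we have $a_1=\sigma$ and $a_2=1/(\m\cdot N)$, so that $h\,a_2^\alpha/a_1=h\rho=k$. The equation $t=h|s|^\alpha$ therefore gives
\be\label{zeta}
\zeta=(k+o(1))\,|d|^\alpha\quad\text{as }d\to0 .
\ee
Let $V$ be a smooth vector field tangent to $M'$, so that $Vd=O(d)$. Differentiate $\log t=\log h+\alpha\log|s|$ along $V$ and use $\zeta/d\to0$. This gives
\be\label{Vzeta}
V\log\zeta=V\log k+\alpha\,\frac{Vd}d+o(1)\quad\text{as }d\to0 .
\ee

\smallskip
\emph{Step 3. The domain.} Let $\bar y(x)$ be the $y$-coordinate of the point of $M'$ nearest to $x$. Fix $C_0$ such that $|x_n|<C_0\ve^2$ on $M'\cap\{|y|\leq2\ve\}$ for small $\ve$. Let $\chi\geq0$ be smooth and convex, with $\chi=0$ on $[-C_0,C_0]$ and $\chi(\pm2C_0)=1$. On the box $\{|y|\leq2\ve,\ |x_n|\leq2C_0\ve^2\}$ set
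\[
q=\tfrac12\big(|\bar y|^2-\ve^2\big)+\tfrac12\big(|A\bar y|^2+\ve^2\big)d^2+\chi(x_n/\ve^2).
\]
In the box $d=O(\ve^2)$ and $Dd=(-Ay,1)+O(\ve^2)$. Also, $\bar y$ is constant along the normal lines of $M'$. So in an orthonormal frame that is $O(\ve)$-close to the coordinate frame and has last vector $Dd$, the first two terms of $q$ have Hessian
\[
\begin{pmatrix}I+O(\ve)&Ay+O(\ve^2)\\ (Ay)^\top+O(\ve^2)&|Ay|^2+\ve^2+O(\ve^3)\end{pmatrix}.
\]
The Schur complement of the upper left block is $\ve^2+O(\ve^3)$. Hence $D^2q>0$ for small $\ve$. Since $q(0)<0$ and $q>0$ on the boundary of the box, $\Omega=\{q<0\}$ is a smooth strictly convex domain.

Let $V=Dq$. Near $M'$ we have $Vd=(|A\bar y|^2+\ve^2)d$. In particular, $\nu$ is tangent to $M'$ along $M'\cap\partial\Omega$. On that set $|y|=\ve$ and $V=(y,0)+O(\ve^2)$. As we approach it, the right side of \eqref{Vzeta} tends to
\[
-\alpha\big(|Ay|^2+2\ve^2\big)+\alpha\big(|Ay|^2+\ve^2\big)+O(\ve^3)=-\alpha\ve^2+O(\ve^3).
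\]
Fix $\ve$ so small that this is negative and \eqref{sub} holds in $\bar\Omega\setminus M'$. Then there is $c_0>0$ such that $\zeta_\nu+c_0\zeta\leq0$ on $\partial\Omega$ near $M'$. Consequently, for large $K$,
\be\label{Kd}
\zeta_\nu+c_0\zeta\leq Kd^2\quad\text{on all of }\partial\Omega .
\ee

\smallskip
\emph{Step 4. The data.} Let $z_0=\min_{\bar\Omega}U-1$. Let $\chi_0$ be smooth and nonincreasing, with $\chi_0(z_0)=1$ and $\chi_0=0$ on $[z_0+1,\infty)$. Set $u_0=\Lambda q+z_0$, and for $x\in\partial\Omega$ set
\begin{align*}
\tilde\vp(x,z)&=U_\nu+Kd^2-c_0(z-U),\\
\vp(x,z)&=\tilde\vp(x,z)+\chi_0(z)\big(\Lambda|Dq|-\tilde\vp(x,z_0)\big).
\end{align*}
For large $\Lambda$ we have $\vp_z\leq-c_0$, and we extend $\vp$ smoothly to $\bar\Omega\times\R$ keeping this bound. Let $\Phi\leq1$ be a positive constant below $\min f(\kp[u_0])$. Then \eqref{data} and \eqref{robin} hold.

By \eqref{Kd}, $\ul_\nu\leq\vp(x,\ul)$. By \eqref{zeta}, no $C^2$ function touches $\ul$ from above at a point of $M'\cap\Omega$. Together with \eqref{sub}, this shows that Lemma \ref{sweep} applies.

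It remains to show that no admissible $v\in C^2(\bar\Omega)$ satisfies both $v\geq\ul$ and $v_\nu=\vp(x,v)$. Such a $v$ cannot touch $\ul$ at the origin, so $v-U$ has a positive maximum over $M'\cap\bar\Omega$.

If this maximum is attained on $\partial\Omega$, where $\nu$ is tangent to $M'$, then
\[
v_\nu\geq U_\nu=\vp(x,U)>\vp(x,v),
\]
a contradiction. Otherwise the function $v(x)-x_{n+1}$ has an interior maximum on $M$. At that point the tangent space of $M$ is parallel to the tangent plane of the graph of $v$. Since $M$ is minimal of dimension $n-1$,
\[
0\geq\Delta\big(v-x_{n+1}\big)=\tr_{TM}D^2v\geq\sqrt{1+|Dv|^2}\;\min_i\big(\sigma_1(\kp[v])-\kp_i[v]\big)>0 .
\]
This contradiction completes the proof. \qed

\end{document}
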